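# Moving averages along polynomials and primes: the exact cone condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which sequences of intervals give almost everywhere convergence of polynomial ergodic averages in $L^p$, $p>1$. The intervals may be arbitrarily short relative to their position. The criterion is geometric, and when it fails the averages are strongly sweeping out. The same criterion governs polynomials in primes over intervals $(v,v+L]$ with $L\ge v^{5/8+\varepsilon}$.

## 1. Introduction

Fix *windows* $I_n=(v_n,v_n+L_n]$, with integers $v_n\ge0$ and $1\le L_n\to\infty$. A family of intervals satisfies the **cone condition** if there is $K$ such that, for every $H\ge1$, its members of length at most $H$ can be covered by $K$ intervals of length $H$. This is the covering form of the usual condition on cross-sections of cones.

### Previous results

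Bellow, Jones and Rosenblatt [BJR], building on Nagel and Stein [NS], proved that the cone condition characterizes almost everywhere convergence of $L_n^{-1}\sum_{k\in I_n}f(T^kx)$. When it fails, there is strong sweeping out. This dichotomy underlies the work of Adams and Rosenblatt [AR].

For the windows $(0,n]$, Bourgain [B] proved almost everywhere convergence along polynomials in $L^p$, $p>1$. See [W, N] for primes and [MT, T] for commuting transformations.

Fragkos, Mousavi and Stokolosa [FMS] ask for which windows a polynomial pointwise theorem holds, a problem brought to their attention by Wierdl. Their results are the best previously known. For one polynomial of degree $d\ge2$ and $L_n=\lfloor v_n^c\rfloor$, they prove:

- convergence, with variational bounds, if $v_n=\lambda^{\lambda^n}$ and $(d-1)/d<c<1$;
- strong sweeping out if $0<c<1$ and $\log v_{n+1}/\log v_n\to1$.

They suggest that the restriction $c>(d-1)/d$ may be sharp. For primes in windows of length $v_n^c$, $5/8<c<1$, norm convergence is proved in [MSTT].

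### New results

For $\nu\ge1$ write $I_n^\nu=(v_n^\nu,(v_n+L_n)^\nu]$. The windows satisfy **condition $(C_\nu)$** if both of the following hold.

**(a)** The intervals $I_n^\nu$ satisfy the cone condition.

**(b)** There is $K$ such that, for every $H\ge1$, the windows with $L_n\le H$ and $v_n\ge H^2$ can be covered by $K$ intervals of length $H$.

Thus $(C_1)$ is the cone condition. Part (b) is not redundant in general: take $\nu=2$, $v_n=2^{2^n}$, $L_n=n$.

Let $T_1,\dots,T_m$ be commuting invertible measure-preserving maps of a probability space $(\Omega,\mu)$. Let $P=(P_1,\dots,P_m)$ be a nonconstant vector of polynomials with integer coefficients. Let $\nu(P)$ be the least degree of a nonconstant polynomial in their linear span. For $S$ the set of positive integers or the set of primes, put
$$A_If(x)=\frac1{\#(I\cap S)}\sum_{k\in I\cap S}f\big(T_1^{P_1(k)}\cdots T_m^{P_m(k)}x\big).$$
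In the prime case only, assume $L_n\ge v_n^{\vartheta}$ for some $\vartheta>5/8$ and all large $n$, and discard the finitely many windows containing no prime.

**Theorem 1.** *Let $\nu=\nu(P)$.*

1. *If $(C_\nu)$ holds, then for every system and every $f\in L^p$, $1<p\le\infty$, the averages $A_{I_n}f$ converge almost everywhere. The limit does not depend on the windows, and $\|\sup_n|A_{I_n}f|\|_p\le C_p\|f\|_p$.*
2. *If $(C_\nu)$ fails, then in every free action on a standard probability space, a generic measurable set $E$ satisfies*
$$\limsup_n A_{I_n}1_E=1,\qquad \liminf_n A_{I_n}1_E=0\qquad\text{a.e.}$$

**Corollary 2.**

1. *The classical cone condition gives convergence for every $P$. Hence every sequence of windows has a subsequence that works for all $P$ simultaneously.*
2. *Suppose $v_1\ge2$, $v_{n+1}\ge v_n^{1+\delta}$ for some $\delta>0$, and $L_n=\lfloor v_n^c\rfloor$. Then convergence holds for every $c>0$, and along primes for every $c>5/8$. In particular, the threshold $(d-1)/d$ is not sharp for convergence.*
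3. *We have $(C_1)\Rightarrow(C_2)\Rightarrow\cdots$, and every implication is strict. In particular, on some windows the ordinary moving averages sweep out while the averages along squares converge.*

The restriction $p>1$ cannot be dropped in general [BM, FMS]. We do not treat variational estimates.

The proof organizes the windows into trees of dyadic intervals. We bound the oscillation along each branch by the oscillation of its Fourier multipliers, uniformly in the position of the branch. We then show that each frequency is active on few branches.

## 2. Exponential sums

Constant terms of $P$ may be removed. Integer row reduction, which only changes the generators of the action, then lets us assume
$$\deg P_i=d_i,\qquad \nu=d_1<\dots<d_m=d.$$
Zero components are dropped; this preserves freeness.

Intervals have the form $(x,y]$ with integers $0\le x<y$. If $S=\mathbb N$, every interval of length at least $2$ is *admissible*. For primes, fix $5/8<\vartheta'<\min(\vartheta,2/3)$. Call $I$ admissible if $|I|\ge(\sup I)^{\vartheta'}$ and $|I|$ exceeds a large constant. An interval containing an admissible interval is admissible.

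Write $e(t)=e^{2\pi it}$ and $\Gamma(k)=(k,\dots,k^d)$. For a rational point $r$ of a torus, let $q(r)$ be its least common denominator. For $\xi\in\mathbb R^d$, $\theta\in\mathbb T^d$ and $v\in\mathbb Z$, set
$$|\xi|_\ell=\max_i2^{i\ell}|\xi_i|,\qquad h_\ell(\theta)=\min_{\theta=r+\xi}\max\big(q(r),|\xi|_\ell\big),$$
$$\Phi_{I,v}(\theta)=\frac1{\#(I\cap S)}\sum_{k\in I\cap S}e\big(\theta\cdot\Gamma(k-v)\big).$$
Then $|\xi|_{\ell+1}\ge2|\xi|_\ell$, and $h_\ell$ is nondecreasing in $\ell$. Re-expanding a polynomial about another integer changes its nonconstant coefficients by a unipotent integer matrix, so it preserves denominators.

**Lemma 3.** *There are $c\in(0,1/2)$ and numbers $G_v(r)$ of modulus at most $1$ such that, for every $\alpha>0$ and every admissible $I$ of length $2^\ell$,*
$$|\Phi_{I,v}(\theta)|\lesssim_\alpha h_\ell(\theta)^{-c}+\ell^{-\alpha}\qquad\text{if }v\in I,\tag{1}$$
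$$|\Phi_{I,v}(r+\xi)-G_v(r)|\lesssim_\alpha|\xi|_b+\ell^{-\alpha}\qquad\text{if }I\subset[v-2^b,v+2^b],\ q(r)\le2^{\ell/4}.\tag{2}$$
*For each $\theta$, $\Phi_{I,0}(\theta)$ has a limit as $|I|\to\infty$ through such intervals.*

*Proof.* Let $G_v(r)$ be the mean of $e(r\cdot\Gamma(k-v))$ over all residues modulo $q(r)$, or over the reduced residues in the prime case. Since $|\xi\cdot\Gamma(k-v)|\le d|\xi|_b$ on $I$, it suffices to prove (2) for $\xi=0$.

For $S=\mathbb N$, (1) is the inverse form of Weyl's inequality [GT, Proposition 4.3], and (2) follows from periodicity.

For primes we use three known results.

- **Siegel–Walfisz in short intervals** (see [PPS]). If $x^{0.61}\le H\le x$ and $q\le\log^\alpha x$, each reduced class modulo $q$ contains
$$\frac1{\varphi(q)}\int_x^{x+H}\frac{dt}{\log t}+O_\alpha(H\log^{-\alpha}x)$$
primes of $(x,x+H]$. In particular, $\#(I\cap S)\asymp|I|/\log|I|$ for admissible $I$.
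- **Hua's bound** [H]; see also [T]. We have $|G_v(r)|\lesssim q(r)^{-c}$ for some $c=c(d)>0$.
- **[MSTT, Corollary 1.3(ii)].** Let $x^{5/8+\delta}\le H\le x^{1-\delta}$. If
$$\Big|\sum_{x<k\le x+H}\Lambda(k)e(\theta\cdot\Gamma(k-x))\Big|>H\log^{-\alpha}x,$$
then some $q\le\log^Bx$ satisfies $\|q\theta_i\|\le H^{-i}\log^Bx$ for all $i$, where $B=B(d,\alpha,\delta)$.

To prove (1), we may assume that $\ell$ is large and $|\Phi_{I,v}(\theta)|\ge\ell^{-\alpha}$. Put $y=\sup I$ and $\tau=1/(100d)$, so that $\log y\asymp\ell$. Replacing $I$ by $I'=I\cap(\lceil y^{1-\tau}\rceil,y]$ removes a proportion $O(y^{-\tau})$ of its length.

Split $I'$ into intervals of length $H\asymp\min(|I|,y^{1-2\tau})$. On each, $\log k$ is constant up to $O(y^{-\tau})$ and prime powers are negligible. The third result therefore applies to one of them, say $(x,x+H]$. On integers it gives
$$\theta\cdot\Gamma(k-v)\equiv\text{const}+r\cdot\Gamma(k-v)+\beta(k)\pmod1,\qquad \beta(t)=\xi\cdot\Gamma(t-v),$$
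where $\theta=r+\xi$, $q(r)\le\ell^{O(1)}$ and $|\beta^{(i)}(x)|\le\ell^{O(1)}H^{-i}$ for $1\le i\le d$.

It follows that $|\beta'|\le y^{-5/8}$ throughout $I$. Applying Siegel–Walfisz on intervals of length $\asymp y^{0.61}$ gives
$$|\Phi_{I,v}(\theta)|\lesssim |G_v(r)|\,\frac{\ell}{|I|}\Big|\int_{I'}e(\beta(t))\frac{dt}{\log t}\Big|+\ell^{-\alpha}.$$
By Hua's bound and van der Corput's estimate for polynomial phases, the first term is $\lesssim q(r)^{-c}\min(1,|\xi|_\ell^{-1/d})$. This proves (1), after decreasing $c$.

For (2), use Siegel–Walfisz if $q(r)\le\ell^{\alpha/c}$. Otherwise both $G_v(r)$ and $\Phi_{I,v}(r)$ are $O(\ell^{-\alpha})$. For the latter, re-expand about a point of $I$ and apply (1), noting that $h_\ell(r')=q(r')$ whenever $q(r')\le2^{\ell/4}$.

The limit exists for rational $\theta$ by (2). Otherwise let $\theta_i$ be the last irrational coordinate. Under re-expansion about arbitrary integers, the $i$-th coefficient takes only finitely many values modulo $1$, all irrational. The corresponding heights $h_\ell$ thus tend uniformly to infinity, and (1) gives the limit $0$. ∎

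## 3. Multiplier estimates

We identify a Fourier multiplier with its operator. Throughout,
$$0<\epsilon<1,\qquad N=2^s,\qquad \ell_0=\lceil N^\epsilon\rceil,$$
where the integer $s\ge s_0(\epsilon)$ is large. Constants may depend on $\epsilon$, $p$ and the fixed data. They never depend on $N$, on the base point $v$, or on the number of intervals under consideration.

Say that $\Theta$ on $\mathbb R^n$ has *Marcinkiewicz norm* at most $B$ if it is smooth off the coordinate hyperplanes and $|\xi^{\mathbf a}\partial^{\mathbf a}\Theta|\le B$ there for all $\mathbf a\in\{0,1\}^n$. The Ionescu–Wainger theorem [IW], in the form [MSZ, Theorem 2.1] with parameter $\epsilon/3$, combines with the Marcinkiewicz multiplier theorem to give the following.

**(IW)** *There is a set $U\subset\mathbb Q^n/\mathbb Z^n$ containing all $r$ with $q(r)\le N$. Its points satisfy $q(r)\le2^{\ell_0/20}$ and have a common denominator $Q\le3^N$. If $\Theta$ is supported in $\|\xi\|_\infty\le2^{-\ell_0/4}$ and has Marcinkiewicz norm at most $B$, then*
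$$\Theta^U(\theta)=\sum_{r\in U}\Theta(\theta-r)$$
*has norm $\lesssim Bs$ on $\ell^p(\mathbb Z^n)$, $1<p<\infty$.*

The cubes of radius $2^{-\ell_0/4}$ about the points of $U$ are disjoint.

Suppose we have boundedly many families $(R_j^{(i)})_j$ of multipliers, and all signed sums $\sum_j\pm R_j^{(i)}$ have $\ell^p$ norm $\lesssim s^2$. Then
$$R_j=1-\prod_i(1-R_j^{(i)})\quad\text{satisfies}\quad\Big\|\Big(\sum_j|R_jf|^2\Big)^{1/2}\Big\|_p\lesssim s^{O(1)}\|f\|_p.\tag{3}$$
To see this, expand the product, enlarge each diagonal square sum to a sum over independent indices, and apply Khintchine's inequality in each index.

Fix a smooth even function $\eta$, nonincreasing on $[0,\infty)$, with $1_{[-1,1]}\le\eta\le1_{[-2,2]}$. In dimension $d$ put
$$\eta_\ell(\xi)=\prod_i\eta(2^{i\ell}\xi_i),\qquad \Pi_\ell=\eta_\ell^U\qquad(\ell\ge\ell_0/2).$$
The functions $\eta_\ell-\eta_{\ell+1}$ have boundedly overlapping supports. By (IW),
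$$\Big\|\sum_\ell c_\ell(\Pi_\ell-\Pi_{\ell+1})\Big\|_{p\to p}\lesssim s\max_\ell|c_\ell|.\tag{4}$$

The next lemma uses the standard splitting into small and large scales; compare [MT].

**Lemma 4.** *For $1<p<\infty$, $\ \|\sup_{\ell\ge\ell_0/2}|\Pi_\ell f|\|_p\lesssim s^2\|f\|_p$.*

*Proof.* For $\ell\le2N$, expand $2N-\ell$ in binary. This writes $\Pi_\ell-\Pi_{2N}$ as a sum of differences over dyadic blocks of indices, with at most one block of each of $O(s)$ sizes. By (4) and Khintchine's inequality, the square function for each size has norm $\lesssim s$.

For $\ell>2N$ we have $\Pi_\ell=\Pi_{2N}\sum_{r:\,Qr=0}\eta_\ell(\cdot-r)$. The second factor has kernel
$$Q^d1_{Q\mathbb Z^d}(z)\prod_i2^{-i\ell}\check\eta(2^{-i\ell}z_i).$$
Its maximal operator is dominated by a composition of $d$ Hardy–Littlewood maximal operators along progressions of step $Q$. ∎

**Lemma 5.** *Let $u_\ell$ be finitely many multipliers on $\mathbb T^d$ with $|u_\ell|\lesssim_\alpha h_\ell^{-c}+\ell^{-\alpha}$ for every $\alpha$. Suppose that for each rational $r$ there is a measurable function $g_r$ such that*
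$$|u_\ell(r+\xi)-g_r(r+\xi)|\lesssim|\xi|_\ell+\ell^{-2}\qquad\text{whenever }q(r)\le2^{\ell/4}.$$
*Then, with $u^*=\sup_\ell|u_\ell|$,*
$$\big\|\sup_\ell|u_\ell f|\big\|_2\lesssim\|(u^*)^{1/4}\hat f\|_2.$$

*Proof.* Take $\epsilon=c/2$. Partition $[1,\infty)$ into $\mathcal H_{s_0}=[1,2^{s_0}]$ and $\mathcal H_s=(2^{s-1},2^s]$ for $s>s_0$. Put
$$z_{\ell,s}=u_\ell\,1_{\{h_\ell\in\mathcal H_s\}}\,1_{\{\ell\ge2^{\epsilon s}\}}.$$
On the support of $u_\ell-\sum_sz_{\ell,s}$ we have $h_\ell\gtrsim\ell^{1/\epsilon}$. This remainder is therefore $\lesssim\min(u^*,\ell^{-2})$. Its squares sum to $O(u^*)$, so Plancherel's theorem handles it.

Fix $s$, consider $\ell\ge\ell_0$, and write $z_\ell=z_{\ell,s}$. Then $|z_\ell|\le\sigma:=\min(u^*,CN^{-c})$. All the $z_\ell$ vanish unless
$$\theta=r+\xi,\qquad q(r)\le N,\qquad\|\xi\|_\infty\le N2^{-\ell_0},$$
and such a representation is unique. If it exists and $q(r)\in\mathcal H_s$, let $g(\theta)$ be the point of the disc $\{|z|\le\sigma(\theta)\}$ nearest to $g_r(\theta)$. Otherwise put $g(\theta)=0$.

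If $|\xi|_\ell\le1$, then $h_\ell(\theta)=q(r)$ and $\Pi_\ell(\theta)=1$, so
$$|z_\ell-g\Pi_\ell|\lesssim|\xi|_\ell+\ell^{-2}.$$
If $|\xi|_\ell>N$, then $z_\ell=\Pi_\ell=0$. At most $s+1$ indices remain. Since always $|z_\ell-g\Pi_\ell|\le2\sigma$, we obtain $\sum_\ell|z_\ell-g\Pi_\ell|^2\lesssim s\sigma$. Plancherel's theorem and Lemma 4 give
$$\big\|\sup_\ell|z_\ell f|\big\|_2\lesssim s^2\|\sigma^{1/2}\hat f\|_2\lesssim s^22^{-cs/4}\|(u^*)^{1/4}\hat f\|_2.$$
Sum over $s$. ∎

Until Section 6, $A_I$ acts on a lattice: $A_If(x)$ is the mean of $f(x+P(k))$ over $k\in I\cap S$, for the polynomial curve under discussion. Write $M_{\mathcal F}f=\sup_{I\in\mathcal F}|A_If|$.

The next lemma adapts the bootstrapping argument of Nagel, Stein and Wainger [NSW]; see also Carbery [C].

**Lemma 6.** *Let $\mathcal F=\bigcup_j\mathcal F_j$ be finite, with the $M_{\mathcal F_j}$ uniformly bounded on each $\ell^p$, $p>1$. Suppose there is $c'>0$ such that, for every $\epsilon$ and every large $N$, there are decompositions*
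$$A_I=A_IR_j+X_I+Y_I\qquad(I\in\mathcal F_j)$$
*satisfying, for $1<p\le2$,*
$$\Big\|\Big(\sum_j|R_jf|^2\Big)^{1/2}\Big\|_p+\big\|\sup_I|X_If|\big\|_p\lesssim N^\epsilon\|f\|_p,\qquad\big\|\sup_I|Y_If|\big\|_2\lesssim N^{-c'}\|f\|_2.$$
*Then $\|M_{\mathcal F}\|_{p\to p}\lesssim1$ for all $p>1$.*

*Proof.* Consider the inequality
$$\Big\|\Big(\sum_j(M_{\mathcal F_j}f_j)^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p.\tag{5}$$
It holds for $p=2$.

Suppose it holds for some $p\in(1,2]$. Given a finite set $E$ and $0<\lambda<1$, choose $N\asymp\lambda^{-1/c'}$. The decomposition gives
$$\#\{M_{\mathcal F}1_E>\lambda\}\lesssim(\lambda^{-p}N^{\epsilon p}+\lambda^{-2}N^{-2c'})\,\#E\lesssim\lambda^{-p(1+\epsilon/c')}\,\#E.$$
Since $\epsilon$ is arbitrary, interpolation with $\ell^\infty$ bounds $M_{\mathcal F}$ on every $\ell^{p_0}$ with $p_0>p$.

By positivity, $(f_j)\mapsto(M_{\mathcal F_j}f_j)$ is then bounded on $\ell^{p_0}(\ell^\infty)$. It is also bounded on $\ell^t(\ell^t)$ for every $t>1$. Linearizing the suprema and interpolating gives (5) for every exponent whose reciprocal lies in $[\frac12,\frac12+\frac1{2p_0})$. Iterating reaches every exponent above $1$. ∎

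## 4. Good families

Dyadic intervals are the intervals $(k2^\ell,(k+1)2^\ell]$, $k\ge0$. For a finite family $\mathcal F$ of admissible dyadic intervals, put
$$\operatorname{osc}_{\mathcal F}f=\max_{I,J\in\mathcal F}|A_If-A_Jf|,\qquad W_{\mathcal F}=\max_{I,J\in\mathcal F}|\Phi_I-\Phi_J|,$$
where $\Phi_I$ is the multiplier of $A_I$. Call $\mathcal F$ **good** for the curve if, for some $\gamma>0$,
$$\|M_{\mathcal F}f\|_p\le C_p\|f\|_p\quad(p>1),\qquad\|\operatorname{osc}_{\mathcal F}f\|_2\le C\|W_{\mathcal F}^\gamma\hat f\|_2.\tag{6}$$
Every assertion of goodness below is quantitative: $\gamma$, $C$ and $C_p$ depend only on the constants in the hypotheses.

**Transference.** Consider a measure-preserving action of the lattice on a $\sigma$-finite space. Apply (6) to $z\mapsto f(T^zx)$ restricted to a large cube, integrate in $x$, and divide by the volume of the cube. The square of the last norm in (6) becomes the integral of the continuous function $W_{\mathcal F}^{2\gamma}$ against a Fejér mean of the spectral measure $\sigma_f$. Letting the cube grow gives the maximal inequality for the action, together with
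$$\|\operatorname{osc}_{\mathcal F}f\|_2^2\le C^2\int W_{\mathcal F}^{2\gamma}\,d\sigma_f.\tag{7}$$

Every integer polynomial curve of degree at most $d$ is an integer affine image of $\Gamma(k-v)$. Applying transference to the corresponding translation action shows that **a family that is good for one curve $\Gamma(k-v)$ is good for every curve of degree at most $d$, with the same constants.**

**Proposition 7.** *Every chain $J_a\subset J_{a+1}\subset\dots\subset J_b$ of admissible dyadic intervals with $|J_\ell|=2^\ell$ is good.*

*Proof.* Choose an integer $v\in J_a$, use the curve $\Gamma(k-v)$, and write $\Phi_\ell=\Phi_{J_\ell,v}$. By Lemma 3 and the monotonicity of $h_\ell$, Lemma 5 applies to $u_\ell=\Phi_\ell-\Phi_b$, with $g_r=G_v(r)-\Phi_b$. This proves the oscillation estimate with $\gamma=1/4$.

For the maximal estimate, apply Lemma 6 to the singletons $\{J_\ell\}$. For $\ell<\ell_0$, take $R_\ell=1$ and $X_\ell=Y_\ell=0$. For $\ell\ge\ell_*:=\max(a,\ell_0)$, take
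$$R_\ell=\Pi_{\ell-s}-\Pi_{\ell+s},\qquad X_\ell=\Phi_{\ell_*}\Pi_{\ell+s},$$
$$Y_\ell=\Phi_\ell(1-\Pi_{\ell-s})+(\Phi_\ell-\Phi_{\ell_*})\Pi_{\ell+s}.$$
The bounds for $R_\ell$ and $X_\ell$ follow from (4) and Lemma 4.

Let $u_\ell=\Phi_\ell(1-\Pi_{\ell-s})$. It vanishes where $h_\ell\le N$, so $u^*\lesssim N^{-c}$ by (1). A rational $r\notin U$ with $q(r)\le2^{\ell/4}$ is at distance at least $2^{-3\ell/10}$ from $U$. Hence, whenever $q(r)\le2^{\ell/4}$,
$$\Pi_{\ell-s}(r+\xi)=1_U(r)+O(|\xi|_\ell).$$
Lemma 5 therefore applies, uniformly in $N$, with $g_r=G_v(r)(1-1_U(r))$. It bounds the first part of $Y_\ell$ by $O(N^{-c/4})$ in maximal $\ell^2$ norm.

On the support of $\Pi_{\ell+s}$ we have $\theta=r+\xi$, with $r\in U$ and $|\xi|_\ell\le2/N$. Define $g=G_v(r)-\Phi_{\ell_*}$ on the support of $\Pi_{\ell_*+s}$, and $g=0$ elsewhere. By (2) with $\alpha$ large,
$$|g|\lesssim N^{-1},\qquad\sum_{\ell\ge\ell_*}|(\Phi_\ell-\Phi_{\ell_*}-g)\Pi_{\ell+s}|\lesssim N^{-1}.$$
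Lemma 4 and Plancherel's theorem bound the second part of $Y_\ell$ by $O(s^2/N)$. ∎

Call families $(\mathcal F_j)$ **separated** if, for every $\epsilon$ and every large $N$, there are multipliers $0\le R_j\le1$ with
$$\Big\|\Big(\sum_j|R_jf|^2\Big)^{1/2}\Big\|_p\lesssim N^\epsilon\|f\|_p\qquad(1<p<\infty)$$
such that $W_{\mathcal F_j}\lesssim N^{-c/2}$ almost everywhere on $\{R_j\ne1\}$.

**Lemma 8 (gluing).** *Suppose $\mathcal C$ and finitely many families $\mathcal F_j$ are uniformly good, each $\mathcal F_j$ shares a member $J_j$ with $\mathcal C$, and $(\mathcal F_j)$ is separated. Then $\mathcal F=\mathcal C\cup\bigcup_j\mathcal F_j$ is good.*

*Proof.* Write $W_j=W_{\mathcal F_j}$. The case $p=2$ of separation gives $\sum_jR_j^2\lesssim N^{2\epsilon}$. So at almost every frequency, $W_j>CN^{-c/2}$ for only $O(N^{2\epsilon})$ indices. Choosing $\epsilon<c\gamma/4$ and summing over $N=2^s$ yields
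$$\sum_jW_j^\gamma\lesssim1.\tag{8}$$
We have $\operatorname{osc}_{\mathcal F}f\le\operatorname{osc}_{\mathcal C}f+2\sup_j\operatorname{osc}_{\mathcal F_j}f$, and (8) gives $\sum_jW_j^{2\gamma}\lesssim W_{\mathcal F}^\gamma$. This proves the oscillation estimate with exponent $\gamma/2$.

Now let $\epsilon$ be arbitrary. For $I\in\mathcal F_j$ put
$$X_I=A_{J_j}(1-R_j),\qquad Y_I=(A_I-A_{J_j})(1-R_j).$$
Then $|X_If|\le M_{\mathcal C}(|f|+\sup_j|R_jf|)$. By (6) and (8),
$$\big\|\sup_I|Y_If|\big\|_2^2\lesssim\int\sum_{j:\,R_j\ne1}W_j^{2\gamma}|\hat f|^2\lesssim N^{-c\gamma/2}\|f\|_2^2.$$
Lemma 6 gives the maximal estimate. ∎

## 5. Separating the branches

**Lemma 9.** *Let the members of $\mathcal F$ lie in $[v-2^b,v+2^b]$ and have length at least $2^{\ell_0}$. For the curve $\Gamma(k-v)$, suppose $W_{\mathcal F}(\theta)>CN^{-c/2}$, with $C$ sufficiently large. Then there are $I\in\mathcal F$ and a representation $\theta=r+\xi$ such that, with $\beta(t)=\xi\cdot\Gamma(t-v)$,*
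$$q(r)\le\sqrt N,\qquad|\xi|_b\ge N^{-1/2},\qquad\sup_I|\beta^{(i)}|\lesssim\sqrt N\,|I|^{-i}\quad(1\le i\le d).$$

*Proof.* Some $I\in\mathcal F$ has $|\Phi_{I,v}(\theta)|>CN^{-c/2}/2$. Re-expand the phase about an integer of $I$. By (1) with $\alpha=1/\epsilon$, the new coefficient vector has height at most $\sqrt N$ at the scale of $I$. Expanding back about $v$ gives the first and third assertions. If the second failed, (2) would give $\Phi_{J,v}(\theta)=G_v(r)+O(N^{-1/2})$ for every $J\in\mathcal F$, contradicting the hypothesis. ∎

For $0<x\le y$, put $\psi[x,y](t)=\eta(t/y)-\eta(2t/x)$. This function takes values in $[0,1]$, equals $1$ on $x\le|t|\le y$, and is supported in $x/2\le|t|\le2y$. It satisfies $|t^k\partial_t^k\psi[x,y]|\lesssim_k1$.

For a very short interval far from $v$, the vector $\xi$ in Lemma 9 need not be small. The next lemma rests on the fact that one of its coordinates must still lie in a controlled range.

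**Lemma 10.** *Suppose the members of $\mathcal F_j$ lie in $[v-2^{b_j},v+2^{b_j}]$ and have length at least $2^{a_j}$, where $a_j\le b_j$ are integers. If the intervals $[a_j,b_j]$ have bounded overlap, then $(\mathcal F_j)$ is separated for $\Gamma(k-v)$.*

*Proof.* Take $R_j=1$ for the $O(\ell_0)$ indices with $a_j<\ell_0$. For any other $j$, suppose $W_{\mathcal F_j}(\theta)>CN^{-c/2}$, and apply Lemma 9.

Put $x_i=2^{ib_j}|\xi_i|$ and $\Delta=2^{d+2}$, and choose $i$ maximizing $\Delta^ix_i$. Then $x_i\gtrsim N^{-1/2}$, and $x_u\le x_i/\Delta$ for $u>i$. On $[v-2^{b_j},v+2^{b_j}]$ it follows that
$$\frac{|\beta^{(i)}(t)|}{i!}\ge2^{-ib_j}\Big(x_i-\sum_{u>i}\binom ui x_u\Big)\ge\frac{|\xi_i|}2.$$
Comparing with Lemma 9, we find that for large $N$,
$$N^{-1}2^{-ib_j}\le|\xi_i|\le N2^{-ia_j}.$$

Using (IW) in dimension one, define
$$R_j^{(i)}(\theta)=\psi[N^{-1}2^{-ib_j},N2^{-ia_j}]^U(\theta_i),\qquad R_j=1-\prod_{i=1}^d(1-R_j^{(i)}).$$
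We have shown that $R_j=1$ wherever $W_{\mathcal F_j}>CN^{-c/2}$. For fixed $i$, the supports of the functions $\psi$ have overlap $O(s)$. Their signed sums therefore have Marcinkiewicz norm $O(s)$. Now apply (IW) and (3). ∎

A **tree** is a finite family of admissible dyadic intervals that has a largest member, its root, and contains every dyadic interval lying between a member and the root. Its *width* is the maximum number of members of a single length.

**Proposition 11.** *Trees of width at most $K$ are good, with constants depending on $K$.*

*Proof.* Induct on $K$. The case $K=1$ is Proposition 7.

For $K>1$, let $\mathcal C$ be the chain from a shortest member to the root, and choose an integer $v$ in that shortest member. List the members outside $\mathcal C$ whose parent lies in $\mathcal C$. For the $j$-th such member, let $\mathcal F_j$ consist of its parent and all members contained in it.

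The chain $\mathcal C$ has a member of every length occurring in the tree. So each $\mathcal F_j$ is a tree of width at most $K-1$, and is good by induction.

Let the lengths in $\mathcal F_j$ range from $2^{a_j}$ to $2^{b_j}$. Each integer lies in at most $K-1$ of the intervals $[a_j,b_j-1]$, so the intervals $[a_j,b_j]$ have overlap at most $2K$. The root of each $\mathcal F_j$ contains $v$. Lemmas 10 and 8 finish the induction. ∎

Proposition 11 suffices under the classical cone condition. The sharp condition needs one more separation lemma, which uses the least degree $\nu$. Write $Z_j=(2^j,2^{j+1}]$.

**Lemma 12.** *For finitely many $j$, let $\mathcal F_j$ consist of $(0,2^{j+1}]$ and admissible dyadic subintervals of $Z_j$ of length at least $2^{j-D_j}$, where $0\le D_j\le j/(2d)$. If the intervals $[j-D_j/\nu,j]$ have bounded overlap, then $(\mathcal F_j)$ is separated for $P$.*

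*Proof.* Take $R_j=1$ for $j<2\ell_0$. Let $j\ge2\ell_0$ and suppose $W_{\mathcal F_j}(\theta)>CN^{-c/2}$, where $\theta\in\mathbb T^m$.

Write $\theta\cdot P=(B\theta)\cdot\Gamma$, where $B$ is an integer matrix of rank $m$. Apply Lemma 9 to $B\theta$, with $v=0$ and $b=j+1$. We obtain $B\theta=r'+\xi'$, an interval $I\in\mathcal F_j$, and the polynomial $\beta=\xi'\cdot\Gamma$. Taylor expansion from a point of $I$ gives
$$\|\xi'\|_\infty\lesssim\sqrt N\,2^{dD_j-j}\le\sqrt N\,2^{-j/2}.$$

Fix an integer matrix $B'$ with $B'B=q_0\,\mathrm{Id}$, where $q_0$ is a positive integer. Put $\xi=B'\xi'/q_0$ and $r=\theta-\xi$. Then $q_0r=B'r'$, so $q(r)$ divides $q_0q(r')\le N$. Modulo $\mathbb Z^d$, the vector $\xi'-B\xi$ equals $Br-r'$, which has denominator at most $N$. It has size $O(\sqrt N2^{-j/2})$, so it vanishes. Thus $\beta=\xi\cdot P$.

Put $x_i=2^{d_ij}|\xi_i|$ and choose $i$ with $x_i$ maximal. Lemma 9 gives $x_i\gtrsim N^{-1/2}$. Fix a large constant $\Delta=\Delta(P)$. If $x_u\ge x_i/\Delta$ for some $u\ne i$, then
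$$1\le2^{(d_i-d_u)j}|\xi_i/\xi_u|\le\Delta.\tag{9}$$
Otherwise $|\beta'|\gtrsim2^{-j}x_i$ on $Z_j$. Since $I$ meets $Z_j$, Lemma 9 gives $x_i\lesssim\sqrt N2^{D_j}$. As $d_i\ge\nu$, we obtain
$$N^{-1}2^{-d_ij}\le|\xi_i|\le N2^{-d_i(j-D_j/\nu)}.\tag{10}$$

Let $\chi(\xi)=\prod_u\eta(2^{\ell_0/2}\xi_u)$; it equals $1$ at our $\xi$. Consider the boundedly many families, indexed by $j$,
$$\chi(\xi)\,\psi[1,\Delta]\big(2^{(d_i-d_u)j}\xi_i/\xi_u\big)\qquad(i\ne u),$$
$$\chi(\xi)\,\psi\big[N^{-1}2^{-d_ij},N2^{-d_i(j-D_j/\nu)}\big](\xi_i)\qquad(1\le i\le m).$$
Each function has Marcinkiewicz norm $O(1)$. The supports have overlap $O(1)$ in families of the first kind, because $d_i\ne d_u$. They have overlap $O(s)$ in families of the second kind, by hypothesis.

Periodize these functions using (IW) in dimension $m$, and form $R_j$ as in (3). This gives the square function bound. By (9) or (10), $R_j(\theta)=1$. ∎

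## 6. Proof of convergence

Assume $(C_\nu)$ and fix an integer $\kappa\ge1$. Let $\mathcal D$ consist of the dyadic intervals that, for some $n\ge n_0$, meet $I_n$ and have length $2^{\lfloor\log_2L_n\rfloor-\kappa}$. For large $n_0$ these are admissible. The constants below may depend on $\kappa$ but not on $n_0$.

Each member of $\mathcal D$ either has the form $(0,2^\ell]$ or lies in some $Z_j$. Whenever $Z_j$ contains members of $\mathcal D$, let $\mathcal F_j$ be the tree with root $(0,2^{j+1}]$ that they generate. Let $2^{j-D_j}$ be its shortest length. Call $j$ *deep* if $D_j>j/(2d)$.

**Claim.**

1. The trees $\mathcal F_j$ have uniformly bounded width.
2. The intervals $[j-D_j/\nu,j]$ have bounded overlap.
3. The intervals $[j-D_j,j]$, for deep $j$, have bounded overlap.

*Proof.* If $J\in\mathcal D$ lies in $Z_j$ and $|J|\le2^{j-\kappa-2}$, then a window giving rise to $J$ satisfies
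$$I_n\subset(2^{j-1},2^{j+2}],\qquad L_n\le2^{\kappa+1}|J|,\qquad|I_n^\nu|\lesssim2^{(\nu-1)j}|J|.\tag{11}$$

For part 1, there are only $O(1)$ members of any length greater than $2^{j-\kappa-2}$. A member of any remaining length $2^\ell$ contains a point of a window with $|I_n^\nu|\lesssim2^{(\nu-1)j+\ell}$. By (a), and on taking $\nu$-th roots, these points of $Z_j$ lie in $O(1)$ intervals of length $O(2^\ell)$.

For part 2, the indices with $D_j<\kappa+2$ contribute bounded overlap. For any other $j$ with $t\in[j-D_j/\nu,j]$, (11) gives a window meeting $Z_j$ with $|I_n^\nu|\lesssim2^{\nu t}$. An interval of length $O(2^{\nu t})$ meets only $O(1)$ of the sets $Z_j^\nu$ with $j\ge t$. Now apply (a).

For part 3, suppose $j$ is deep and $t\in[j-D_j,j]$. By part 2, the intervals $[(1-\frac1{2d\nu})j,j]$ with $j$ deep have bounded overlap. Hence only $O(1)$ deep indices lie in $[t,2t+2\kappa+3]$. For larger $j$, (11) gives a window meeting $Z_j$ with $L_n\le H:=2^{t+\kappa+1}$ and $v_n\ge H^2$. An interval of length $H$ meets at most two of these $Z_j$. Now apply (b). ∎

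Let $\mathcal G(n_0)$ be the union of all the $\mathcal F_j$ and all the intervals $(0,2^\ell]$ that are at least as long as the shortest member of $\mathcal D$. Truncate it to intervals inside $(0,2^R]$.

By parts 1 and 3 of the claim, the intervals $(0,2^\ell]$ together with the deep trees form a tree $\mathcal C$ of bounded width. Proposition 11 shows that $\mathcal C$ and each remaining $\mathcal F_j$ are good. By part 2 and Lemma 12, the remaining $\mathcal F_j$ are separated for $P$. Their roots lie in $\mathcal C$. By Lemma 8, the truncated family is good for $P$, uniformly in $R$ and $n_0$.

Transfer to the given system and let $R\to\infty$. We obtain the maximal inequality and (7) for $\mathcal G(n_0)$.

Take $\kappa=1$. Each late window is covered by at most five members $J\in\mathcal D$, each with $\#(J\cap S)\lesssim\#(I_n\cap S)$. This proves the maximal inequality in Theorem 1.

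Now let $\kappa$ be arbitrary and let $f$ be bounded. As $n_0\to\infty$, the families $\mathcal G(n_0)$ decrease and their shortest lengths tend to infinity. By the last assertion of Lemma 3, $W_{\mathcal G(n_0)}\to0$ at every frequency. By (7), dominated convergence and monotonicity,
$$\operatorname{osc}_{\mathcal G(n_0)}f\longrightarrow0\qquad\text{a.e.}$$
In particular, $A_{(0,2^\ell]}f$ converges almost everywhere to some $f^*$, and $\sup_{J\in\mathcal G(n_0)}|A_Jf-f^*|\to0$ almost everywhere.

Each late window is a disjoint union of members of $\mathcal D$ and at most two end pieces. The end pieces contain a proportion at most $C2^{-\kappa}$ of $I_n\cap S$, with $C$ independent of $\kappa$. Therefore
$$\limsup_n|A_{I_n}f-f^*|\le2C2^{-\kappa}\|f\|_\infty\qquad\text{a.e.}$$
Let $\kappa\to\infty$. Density of the bounded functions and the maximal inequality extend convergence to $L^p$. This proves Theorem 1(1). ∎

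## 7. Proof of strong sweeping out

**Lemma 13.** *Suppose $(C_\nu)$ fails. For all $K$ and $n_0$, there are finite nonempty sets $E,F\subset\mathbb Z$ with $\#F\ge\frac K4\#E$ such that every $x\in F$ satisfies*
$$x+P_1(I_n\cap\mathbb Z)\subset E\qquad\text{for some }n\ge n_0.$$

*Proof.* Deleting finitely many windows does not affect $(C_\nu)$. So we may ignore $n_0$ and assume that every $L_n\ge2$.

*Case 1: (a) fails.* The function $g(y)=P_1(y^{1/\nu})$ has a bounded derivative on $[1,\infty)$, which tends to a nonzero limit. Hence, for some $C$,
$$C^{-1}|y-y'|-C\le|g(y)-g(y')|\le C|y-y'|.$$
For any $B$, there are $H\ge1$ and $K$ windows with $|I_n^\nu|\le H$ whose right endpoints $w_n$ have $\nu$-th powers more than $BH$ apart. Otherwise a maximal separated set would supply the covers required in (a).

For large $B$, the values $P_1(w_n)$ are more than $2CH$ apart, while $P_1(I_n\cap\mathbb Z)$ lies within $CH$ of $P_1(w_n)$. Take
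$$E=\mathbb Z\cap[-2CH,2CH],\qquad F=\mathbb Z\cap\bigcup_n\big([-CH,CH]-P_1(w_n)\big).$$

*Case 2: (a) holds and (b) fails.* For $V\ge H^2$, consider the windows with
$$L_n\le H,\qquad V\le v_n\le V^{1+1/(2\nu)}.$$
They satisfy $|I_n^\nu|\lesssim V^\nu$. By (a), their starting points lie in $O(1)$ ranges $[V',2V']$. In each such range, apply (a) again at a scale comparable to $H(V')^{\nu-1}$. This shows that all these windows can be covered by $O(1)$ intervals of length $H$.

Since (b) fails, for suitable $H\ge2$ the windows with $L_n\le H$ must start in arbitrarily many of the ranges $[V_i,V_{i+1}]$, where $V_0=H^2$ and $V_{i+1}=V_i^{1+1/(2\nu)}$. So for any $B$ we can find $H\ge2$ and $K$ windows which, after relabelling, satisfy
$$L_i\le H,\qquad v_1\ge H^B,\qquad v_{i+1}\ge v_i^B.$$

Put
$$\Sigma=\{P_1(v_i+k)-P_1(v_i):1\le i\le K,\ k\in\mathbb Z,\ 0\le k\le H\},\qquad w=\#\Sigma\le2KH.$$
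Let $t\Sigma$ denote the $t$-fold sumset, with $0\Sigma=\{0\}$. Since $\#(w\Sigma)\le\binom{2w-1}w\le4^w$, some $0\le t<w$ satisfies $\#((t+1)\Sigma)\le4\,\#(t\Sigma)$. Take
$$E=(t+1)\Sigma,\qquad F=\bigcup_{i=1}^K\big(t\Sigma-P_1(v_i)\big).$$

It remains to show that these $K$ translates are disjoint. An intersection would give a relation $\sum_uQ_u(v_u)=0$, where the $Q_u$ are integer polynomials of degree at most $\nu$ with coefficients $O(KH^{\nu+1})$. Some $Q_u$ is nonconstant, because each difference $P_1(x+k)-P_1(x)$ has degree less than $\nu$ in $x$.

Let $u$ be the largest index for which $Q_u$ is nonconstant. For large $B$ we have $|Q_u(v_u)|\ge v_u/2$. The other terms total $O(K^2v_u^{(2\nu+1)/B})$. Since $v_u\ge2^B$, this is impossible when $B$ is large. ∎

We finish with the standard random-translation and category argument. Given $\delta>0$ and $n_0$, choose $E$ and $F$ with $\exp(-\delta\,\#F/\#E)<\delta$. For large $q$, choose $\lceil\delta q/\#E\rceil$ independent uniform translations of $\mathbb Z/q\mathbb Z$. The translates of $E$ cover a proportion at most $2\delta$. For some choice, the corresponding translates of $F$ cover a proportion at least $1-\delta$.

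Lift these two unions to periodic subsets of $\mathbb Z^m$ that depend only on the first coordinate. Copy them into a sufficiently large Rokhlin tower for the free action. This gives a measurable set $E^*$ with
$$\mu(E^*)\le3\delta,\qquad\mu\{x:A_{I_n}1_{E^*}(x)=1\text{ for some }n\ge n_0\}\ge1-3\delta.\tag{12}$$

In the complete metric space of measurable sets, let
$$\mathcal O_k=\Big\{E:\ \mu\big\{\sup_{n\ge k}A_{I_n}1_E>1-1/k\big\}>1-1/k\Big\}.$$
Each $\mathcal O_k$ is open. It is dense by (12), since we may replace $E$ by $E\cup E^*$. By Baire's theorem, a generic set and its complement belong to every $\mathcal O_k$. For such a set, the upper limit of the averages is $1$ and the lower limit is $0$ almost everywhere. This proves Theorem 1(2). ∎

## 8. Proof of Corollary 2

Assume $(C_\nu)$. Apply Theorem 1(1) with $S=\mathbb N$, $P=(k^\nu,k^{\nu+1})$ and $T_1$ the identity. The averages along $k^{\nu+1}$ then converge for every $T_2$. By Theorem 1(2), $(C_{\nu+1})$ holds.

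For strictness, let $k\ge1$ and $1\le i\le k$, and put $t=(\nu+2)^{3k}$ and $x=(\nu+2)^i$. Use the windows with
$$v=2^{t+x},\qquad L=2^{t+x-\nu x}.$$
Here $L^2>v$, so (b) is vacuous. For fixed $k$, the $k$ intervals $I^\nu$ have lengths $\asymp2^{\nu t}$ and left endpoints $2^{\nu t+\nu x}$. Hence $(C_\nu)$ fails.

With $\nu'=\nu+1$, the interval $I^{\nu'}$ has length at least $2^{\nu't+x}$ and left endpoint $2^{\nu't+\nu'x}$. The ranges $[\nu't+x,\nu't+\nu'x]$ are pairwise disjoint. So all but at most one of the intervals $I^{\nu'}$ of length at most $H$ lie in $(0,2H]$. Hence $(C_{\nu+1})$ holds. This proves part 3 and the first assertion of part 1.

A subsequence with $L_{n_{k+1}}\ge v_{n_k}+L_{n_k}$ satisfies the cone condition, since all but the last of its windows of length at most $H$ lie in $(0,H]$. This completes part 1.

For part 2, a window of length at most $H$ either lies in $(0,2H]$ or satisfies $H<v_n\le(2H)^{1/c}$. Only boundedly many windows are of the second kind, so the cone condition holds. ∎
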